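\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{slashed}
\allowdisplaybreaks
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{$D^*D\rho$ and $B^*B\rho$ strong couplings in light-cone sum rules:\\
one-loop corrections at twist 3 and for arbitrary distribution amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the light-cone sum rules for $g_{D^*D\rho}$ and $g_{B^*B\rho}$, whose radiative corrections have so far been restricted to the asymptotic twist-2 distribution amplitude. We derive the one-loop correction at leading power for an arbitrary distribution amplitude, and the one-loop correction at next-to-leading power for the whole Wandzura--Wilczek part of the twist-3 term. Both spectral densities are single integrals of a distribution amplitude with an elementary kernel. They cancel the $\mathcal O(\alpha_s)$ scale dependence for every Gegenbauer moment. The twist-3 correction is about $+0.15~{\rm GeV}^{-1}$ for charm and $-0.06~{\rm GeV}^{-1}$ for bottom, so it does not explain why the sum rule for $g_{B^*B\rho}$ lies below the extrapolations of $B\to\rho$ form factors.
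\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to raise the perturbative accuracy of the light-cone sum rules (LCSR) for the couplings $g_{H^*H\rho}$, $H=D,B$. These couplings fix the magnetic interaction of heavy mesons with light vector mesons in the chiral Lagrangian \cite{Casalbuoni}, and the residue of the $H^*$ pole in the $H\to\rho$ form factors. They can be estimated from vector meson dominance, from a dispersive analysis of heavy-meson form factors \cite{Mutke}, by extrapolating the $H\to\rho$ form factors, or from a sum rule based on a double dispersion relation \cite{BBKR,KRWY}.

The first such sum rules were of leading order (LO) in $\alpha_s$ \cite{early}. Wang and Li \cite{WL} added the next-to-leading order (NLO) correction at twist 2, with the hard kernel of \cite{Li}, and tree-level terms through twist 4. Jin and Jiang \cite{JJ} carried the tree-level expansion to two-particle twist 5 and studied the shape of the duality region. Theirs is the most complete calculation known to us. In both works the NLO term is evaluated for the asymptotic distribution amplitude (DA), and twist 3 is kept at LO. The same is true of the recent study of the $H^*H^*V$ couplings \cite{W26}. Yet twist 3 supplies roughly a quarter of $g_{H^*H\rho}$. Both \cite{WL} and \cite{JJ} name radiative corrections to higher twists as a possible reason why their $g_{B^*B\rho}$ is smaller than the value inferred from form factors.

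We obtain two new terms of the sum rule:
\begin{itemize}
\item the twist-2 NLO term for an arbitrary DA $\phi_\perp$, Eq.~(\ref{R});
\item the twist-3 NLO term generated by an arbitrary twist-2 DA $\phi_\parallel$, that is, the Wandzura--Wilczek (WW) part, Eq.~(\ref{S}).
\end{itemize}
The quark--antiquark--gluon DAs remain at LO.

Related results exist for other quantities. Twist-3 NLO terms are known for $g_{H^*H\pi}$ with asymptotic DAs \cite{KMWW}, and the photon couplings are known at NLO through twist 2 \cite{Li,PZ}. Ball and Zwicky \cite{BZ} included one-loop twist-3 terms of the present correlation function in the single-dispersion sum rules for form factors. We derive our kernel independently and have not compared it with theirs. An NLO calculation in the WW approximation was also done for deeply virtual Compton scattering \cite{KM}.

Section~\ref{sec2} treats the leading power and section~\ref{sec3} the twist-3 term. Numerical estimates are given in section~\ref{sec4}, followed by the conclusion. The appendices contain the operator matrix elements and some integrals.

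\section{The leading power contributions}
\label{sec2}

\subsection{Factorization at LO and continuum subtraction}

The coupling to a charged $\rho$ meson is normalized as in \cite{WL}. We consider
\begin{align}
i\int d^4z\,e^{iq\cdot z}\langle\rho^-(p,\eta)|T\{\bar d\gamma_\mu Q(z),\,m\,\bar Qi\gamma_5u(0)\}|0\rangle
&=\epsilon_{\mu\nu\alpha\beta}\,p^\nu q^\alpha\eta^{*\beta}\,F\,,\nonumber\\
F&=\frac{g_{H^*H\rho}\,f_Hf_{H^*}m_H^2m_{H^*}}{(m_{H^*}^2-q^2)\,[m_H^2-(p+q)^2]}+\cdots,
\end{align}
with phases chosen so that $g_{H^*H\rho}>0$. Here $m$ is the $\overline{\rm MS}$ heavy quark mass at the scale $\mu$, and the light quarks are massless. We write $a=\alpha_sC_F/(4\pi)$, $L=\ln(\mu^2/m^2)$ and $\bar u=1-u$, and we set $m=1$ inside hard kernels. Through first order in $m_\rho$ one may put $p^2=0$, so that
\begin{align}
r_w\equiv(q+wp)^2=\bar w\,q^2+w\,(p+q)^2\,,\qquad D_w\equiv1-r_w\,.
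\end{align}
The light-cone expansion reads \cite{WL,JJ}
\begin{align}
F&=m f_\rho^T\int_0^1du\,\phi_\perp(u)\,T_2+\frac{m^2}{2}\,m_\rho f_\rho\int_0^1du\,\psi(u)\,T_3+\cdots,\nonumber\\
T_2&=\frac1{D_u}+a\,T_2^{(1)}\,,\qquad T_3=\frac1{D_u^2}+a\,T_3^{(1)}\,.
\label{fact}
\end{align}
The dots stand for three-particle terms and for terms of order $m_\rho^2$. The function $\psi$ is the WW part of the twist-3 DA $g_\perp^{(a)}$ \cite{BBKT}. We define it, also at NLO, in terms of the $\overline{\rm MS}$ twist-2 DA:
\begin{align}
\psi(u)=2\bar u\int_0^u\frac{dv}{\bar v}\,\phi_\parallel(v)+2u\int_u^1\frac{dv}{v}\,\phi_\parallel(v)\,.
\label{WW}
\end{align}
The DAs are symmetric under $u\leftrightarrow\bar u$. Otherwise we only need them to be integrable, and continuously differentiable near $u=1/2$.

As in \cite{WL}, both Borel parameters equal $M^2$ and the duality region is the triangle $s_1+s_2<2s_0$. The full double spectral density $\rho(s_1,s_2)$ is then unnecessary. Suppose that a term of $F$ has been brought to the Deser--Gilbert--Sudarshan form \cite{DGS}
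\begin{align}
\int_0^1dw\int_{0^-}^\infty dx\,\frac{R(x,w)}{(x+D_w)^2}\,.
\label{dgs}
\end{align}
Insert $(x+D_w)^{-2}=\int_0^\infty\tau\,d\tau\,e^{-\tau(x+D_w)}$ and set $\tau_1=\bar w\tau$, $\tau_2=w\tau$, so that $\tau\,d\tau\,dw=d\tau_1d\tau_2$. The double Borel transform is the coefficient of $e^{\tau_1q^2+\tau_2(p+q)^2}$. At $\tau_1=\tau_2=\tau/2$ this gives, for all $\tau>0$,
\begin{align}
\iint ds_1ds_2\,e^{-\tau(s_1+s_2)/2}\rho(s_1,s_2)=\int_{0^-}^\infty dx\,e^{-\tau(1+x)}R(x,\tfrac12)\,.
\end{align}
Since the Laplace transform is unique,
\begin{align}
\iint ds_1ds_2\,\rho(s_1,s_2)\,\delta\Big(1+x-\frac{s_1+s_2}2\Big)=R(x,\tfrac12)\,.
\label{proj}
\end{align}
The triangle is therefore exactly the cut $x<x_0=s_0/m^2-1$ applied to $R(x,\frac12)$, with $\tau=2m^2/M^2$. At tree level this is the familiar rule of \cite{BBKR}.

Two rules bring the one-loop kernels to the form (\ref{dgs}). Define
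\begin{align}
D=1-r\,,\quad I_n(r)=\int_0^1\frac{z^n\,dz}{1-zr}\,,\quad
\zeta=\frac{x}{1+x}\,,\quad \Lambda(x)=\ln\frac{x^2}{1+x}-L\,.
\end{align}
The first rule concerns functions of one variable. We write $G\mapsto W$ if $G(r)=\int dx\,W(x)/(x+D)^2$. Direct integration gives
\begin{align}
\frac1{D^2}\mapsto\delta(x),\quad \frac1D\mapsto1,\quad \frac{\ln D}{D}\mapsto\ln x,\quad
I_0\mapsto\ln(1+x),\quad I_1\mapsto\zeta\,.
\label{rule1}
\end{align}
The second rule concerns products. Let $h(r)$ obey a once-subtracted dispersion relation with density $\hat h(x')=\frac1\pi{\rm Im}\,h(1+x'+i0)$. Join the denominators $D_u$ and $x'+D_{\bar\alpha u}$ with a Feynman parameter $z$, and change variables to $\theta=z\alpha$, $x=zx'$, for which $d\theta\,dx=x\,d\alpha\,dz$. Then
\begin{align}
\int_0^1d\alpha\,\frac{h(r_{\bar\alpha u})-h(r_u)}{D_u}
=\int_0^1d\theta\int_0^\infty\frac{dx}{x}\int_x^{x/\theta}dx'\,\hat h(x')
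\left[\frac1{(x+D_{\bar\theta u})^2}-\frac1{(x+D_u)^2}\right].
\label{rule2}
\end{align}
The mirror formula holds with $\bar\alpha u\to u+\alpha\bar u$ and $\bar\theta u\to u+\theta\bar u$. After convolution with a symmetric DA $\phi$, the first term in the bracket contributes at $w=1/2$, in either case, with the measure
\begin{align}
\frac{d\theta}{\bar\theta}\,\phi\Big(\frac1{2\bar\theta}\Big)=\frac{d\xi}{1+\xi}\,\phi\Big(\frac{1+\xi}2\Big)\,,\qquad \xi=\frac{\theta}{\bar\theta}\,.
\label{measure}
\end{align}
DAs are set to zero outside $[0,1]$, so this measure is supported on $0\le\xi\le1$.

\subsection{Next-to-leading order corrections}

We match on an on-shell quark and antiquark with momenta $k_1=up+k_\perp$ and $k_2=\bar up-k_\perp$. For use in section~\ref{sec3} we keep the first order in $k_\perp$, at which $k_1\cdot k_2=0$. The vector current is contracted with a vector $e$ orthogonal to $p$ and $q$. Let
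\begin{align}
P=q+k_1,\quad S=\frac{\slashed P+1}{1-P^2},\quad t_i=2q\cdot k_i,\quad \kappa=e\cdot k_1=-e\cdot k_2\,.
\end{align}
We denote the quark spinor by $\bar\chi_1$, and $\gamma_5$ times the antiquark spinor by $\chi_2$. The tree amplitude is $\bar\chi_1\slashed eS\chi_2$.

Ultraviolet divergences are subtracted in the $\overline{\rm MS}$ scheme with anticommuting $\gamma_5$. Collinear divergences are regulated by a gluon mass $m_g$. This is allowed because no three-gluon vertex occurs, and it lets us evaluate the box diagram in four dimensions. External-leg factors are common to the correlation function and the operator matrix elements, and are omitted.

All diagrams share one parametrization. The heavy quark, light quark, antiquark and gluon propagators get the Feynman parameters $y$, $\bar y\alpha$, $\bar y\beta$ and $\bar yc$, where $c=1-\alpha-\beta$. Put
\begin{align}
K_1=\bar\alpha k_1+\beta k_2,\quad K_2=p-K_1,\quad U=q+K_1,\quad
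\Delta=y\,(1-\bar y\,U^2)+\bar y\,c\,m_g^2\,.
\end{align}
Then $U^2=r_v$ with $v=cu+\beta$. Up to the shifted loop momentum, the three fermion lines carry $K_1-yU$, $\bar yU$ and $-K_2-yU$. The vector vertex ($\beta=0$), the pseudoscalar vertex ($\alpha=0$) and the self-energy ($\alpha=\beta=0$) give, in units of $a$,
\begin{align}
\mathcal A_V&=\int d\alpha\,dy\,\bar y\;\bar\chi_1\Big\{2\Big[\ln\frac{\mu^2}\Delta-2-\frac{\bar y(ct_1-yU^2)}\Delta\Big]\slashed e
-\frac{4\bar yc\kappa\,(1-\bar y\slashed P)}\Delta\Big\}S\chi_2\,,\nonumber\\
\mathcal A_P&=\int d\beta\,dy\,\bar y\;\bar\chi_1\slashed eS\Big\{8\Big[\ln\frac{\mu^2}\Delta-1\Big]
+\frac{2\bar y(ct_2+2yU^2)-2y\slashed P}\Delta\Big\}\chi_2\,,\nonumber\\
\mathcal A_\Sigma&=\int dy\;\bar\chi_1\slashed eS\Big\{2\bar y\Big[\ln\frac{\mu^2}\Delta-1\Big]\slashed P-4\ln\frac{\mu^2}\Delta+2\Big\}S\chi_2\,.
\label{diagrams}
\end{align}
Scalar and pseudoscalar bilinears do not contribute to $F$ through order $m_\rho$. Dropping them, we decompose the amplitude as
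\begin{align}
\mathcal A=F_0\,\bar\chi_1\slashed e\slashed P\chi_2+F_1\,\bar\chi_1\slashed e\chi_2+2\kappa F_2\,\bar\chi_1\slashed q\chi_2\,.
\label{decomp}
\end{align}
Twist 2 is governed by $F_0$. The box does not contribute to it, because $\gamma^\nu\sigma_{\alpha\beta}\gamma_\nu=0$.

For $m_g\to0$ and $U^2=r$ the $y$ integrals are
\begin{align}
&\int dy\,\ln\Delta=\ln D+I_0-2\,,&&\int dy\,2\bar y\ln\Delta=\ln D+I_1-2\,,\nonumber\\
&\int dy\,\frac{2\bar y}\Delta=b+\frac{2L_c}D\equiv\tilde b\,,&&\int dy\,\frac{2\bar y^2}\Delta=j+\frac{2L_c}D\equiv\tilde\jmath\,,
\label{yint}
\end{align}
where
\begin{align}
L_c=\ln\frac{\mu^2}{c\,m_g^2}\,,\qquad b=\frac{4\ln D-2L}D-2I_0\,,\qquad j=b-2I_1\,.
\end{align}
For a function evaluated at $r_v$, let $\av{\cdot}_V$ be its integral over $\alpha$ at $\beta=0$, $\av{\cdot}_P$ its integral over $\beta$ at $\alpha=0$, and $\av{\cdot}_B$ its integral over the triangle $\alpha+\beta\le1$. In the first two cases $v$ equals $v_-=cu$ and $v_+=1-c\bar u$, respectively. Using $rI_{n+1}=I_n-1/(n+1)$, we find
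\begin{align}
F_0^{(1)}&=T_2^{(1)}+\mathcal K_W\frac1D\,,\qquad
\mathcal K_WH(u)=2\int_0^1dc\,L_c\,\frac c{\bar c}\,\big[H(v_-)+H(v_+)-2H(u)\big]\,,\label{F0}\\
T_2^{(1)}&=\frac{\av{f_V-ct_1j}_V+\av{f_P+ct_2j}_P-\Sigma(r_u)}{D_u}-\frac{2\,\delta_m(r_u)}{D_u^2}\,,
\label{T2}
\end{align}
with
\begin{align}
f_V&=L-1-\ln D+I_1\,,& f_P&=4L+2-4\ln D-2I_1\,,\nonumber\\
\Sigma&=L+1-\ln D-I_1\,,& \delta_m&=4+3L+D\,(I_1-3I_0)\,.
\end{align}
The term with $\mathcal K_W$ is the one-loop matrix element of the twist-2 operator (appendix~\ref{appA}), so $T_2^{(1)}$ is the hard kernel. Carrying out the remaining integrals reproduces the finite part of Eq.~(42) of \cite{JJ}.

It is better not to carry them out. We have $j=J'$ with
\begin{align}
J=2\,[-\ln^2D+(L+1)\ln D-\Li(r)+I_0]\,.
\end{align}
An integration by parts in $c$ gives, with $h_i=f_i+J$,
\begin{align}
T_2^{(1)}&=G(r_u)+\sum_{i=V,P}\frac{\av{h_i}_i-h_i(r_u)}{D_u}\,,\nonumber\\
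G&=-\frac{2(4+3L)}{D^2}+\frac{4L+2-8\ln D}D+4I_0-2I_1\,.
\end{align}
These are the structures covered by the two rules. By (\ref{rule1}),
\begin{align}
G\mapsto W=-2(4+3L)\,\delta(x)-4\Lambda+2\bar\zeta\,.
\end{align}
The densities of the $h_i$ are $\hat h_V=2\Lambda-2\zeta+1+\bar\zeta^2$ and $\hat h_P=2\Lambda-2\zeta+4-2\bar\zeta^2$. Their sum is the derivative of $x\,\Omega(x)$, where $\Omega=4\Lambda-3-\bar\zeta$. The weight in (\ref{rule2}) is therefore $K=\Omega(x/\theta)/\theta-\Omega(x)$, or
\begin{align}
K(\xi,x)=\frac{4\Lambda-3}\xi+\frac{4(1+\xi)}\xi\,\ln\frac{(1+\xi)^2}{\xi\,(\xi+\zeta)}-\frac{\bar\zeta^2}{\xi+\zeta}\,.
\label{K}
\end{align}
Thus the density (\ref{proj}) of $\int du\,\phi\,T_2^{(1)}$ is
\begin{align}
\mathbb R[\phi]=W\phi(\tfrac12)+\int_0^1d\theta\,K\,\Big[\frac1{\bar\theta}\,\phi\Big(\frac1{2\bar\theta}\Big)-\phi(\tfrac12)\Big]\,.
\label{Rplus}
\end{align}
Separating from $\phi$ the multiple of $u\bar u$ that has the same midpoint value, we arrive at
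\begin{align}
\boxed{\;\mathbb R[\phi]=\phi(\tfrac12)\,R_0(x)+\int_0^1\frac{d\xi}{1+\xi}\,K(\xi,x)
\Big[\phi\Big(\frac{1+\xi}2\Big)-(1-\xi^2)\,\phi(\tfrac12)\Big]\;}
\label{R}
\end{align}
where, with $\ell=\ln[(1+\zeta)/\zeta]$ (appendix~\ref{appC}),
\begin{align}
R_0=-2(4+3L)\,\delta(x)-4\Lambda+4\Li(\bar\zeta)-4\Li(-\zeta)+\ln\zeta+\bar\zeta(1+\zeta)^2\ell-2-\zeta\bar\zeta\,.
\label{R0}
\end{align}

For the asymptotic DA only $R_0$ survives. It should equal $-\frac43g(2x)$ for $x>0$, where $g(\sigma)$ is the NLO function of \cite{WL} at $\nu=\mu$. The threshold term, the dilogarithms and the coefficients of $\ln x$ and $\ln(1+2x)$ agree, but there is a remainder:
\begin{align}
R_0+\tfrac43\,g(2x)=1+5\ln(1+x)+\tfrac52\,\zeta^2\,.
\label{diff}
\end{align}
The limit $m\to0$ distinguishes the two expressions. The kernel (\ref{T2}) is finite in this limit, so at large $x$ the density can depend on $x$ and $L$ only through $\ln x-L$. This holds for $R_0\to-4\Lambda+\pi^2/3-2$, whereas the printed $g(\sigma)$ retains a logarithm of $m$. We use (\ref{R0}). The asymptotic case was also evaluated in \cite{JJ}, whose spectral function we have not compared with ours, and we claim no priority for it.

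\section{The subleading-power corrections at NLO}
\label{sec3}

The last two terms of (\ref{decomp}) contain only the axial bilinear. Its meson matrix element is \cite{BBKT}
\begin{align}
\langle\rho^-|\bar d(z)\gamma_\nu\gamma_5u(0)|0\rangle=\frac14f_\rho m_\rho\,\epsilon_{\nu\alpha\beta\sigma}\eta^{*\alpha}p^\beta z^\sigma\int_0^1du\,e^{iup\cdot z}g_\perp^{(a)}(u)\,.
\end{align}
The factor $z^\sigma$ acts on the hard amplitude as $-i\,\partial/\partial k_{1\sigma}$ at $k_1=up$. It differentiates $t_1$ in the $F_1$ term and $\kappa$ in the $F_2$ term, and the two resulting $\epsilon$ tensors differ by the exchange of $e$ and $q$. In the normalization of (\ref{fact}) the unsubtracted kernel is thus
\begin{align}
\partial F_1-F_2\,,\qquad \partial\equiv\frac{\partial}{\partial t_1}\ \ \text{at fixed $q^2$ and $t=t_1+t_2$}\,.
\label{projector}
\end{align}
At tree level this is $1/D_u^2$, as it should be. Note that $\partial r_v=c$.

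The diagrams (\ref{diagrams}) give
\begin{align}
F_1^{(1)}=F_0^{(1)}+2\av{I_1}_P+\frac{\delta_m(r_u)}{D_u}\,,\qquad F_2^{(1)}=-\frac2{D_u}\av{c\,I_2}_V\,.
\label{F12}
\end{align}
The box now contributes through the mass term of the heavy propagator:
\begin{align}
\mathcal A_B=2\int d\alpha\,d\beta\,dy\,\bar y^2\,\bar\chi_1\Big[\frac{\slashed e}\Delta
-\frac{(\slashed K_2+y\slashed U)\,\slashed e\,(\slashed K_1-y\slashed U)}{\Delta^2}\Big]\chi_2\,.
\end{align}
By the Dirac equations and $k_1\cdot k_2=0$, the second numerator reduces to
\begin{align}
y\,\big[(\bar\beta t_2-\bar\alpha t_1+yU^2)\,\slashed e+2\kappa\,(1+\bar yc)\,\slashed q\big]\,,
\qquad \bar\alpha t_1-\bar\beta t_2=(u+v-1)\,t\,.
\end{align}
Since $\partial\Delta/\partial r=-y\bar y$, the $y$ integrals are derivatives of (\ref{yint}). With a prime for $d/dr$,
\begin{align}
F_1^B=\av{\tilde\jmath+(u+v-1)\,t\,\tilde b'-2rI_1'}_B\,,\qquad F_2^B=-\av{\tilde b'+c\,\tilde\jmath\,'}_B\,.
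\end{align}
The relation $2I_1+rI_1'=1/D$ then gives
\begin{align}
\partial F_1^B-F_2^B=\av{(2+3c)\,\tilde b'+c\,(u+v-1)\,\partial_v\tilde b'-2c/D^2}_B\,.
\label{box}
\end{align}

To simplify this, take any $f(v)$ and let $\Phi(c)=\int_{v_-}^{v_+}f\,dv$, so that $\partial_c\Phi=-uf(v_-)-\bar uf(v_+)$. Integration by parts in $v$ gives
\begin{align}
\int_{v_-}^{v_+}dv\,[(2+3c)f+c(u+v-1)\partial_vf]=(1+c)(2+c\,\partial_c)\Phi+c\,[f(v_-)+f(v_+)]\,.
\end{align}
Multiply by a weight $\omega(c)$ and integrate by parts in $c$, using $\Phi(1)=0$:
\begin{align}
\av{\omega\,[(2+3c)f+c(u+v-1)\partial_vf]}_B=\av{[\omega-c(1+c)\partial_c\omega]f}_B+\av{c\,\omega f}_V+\av{c\,\omega f}_P\,.
\end{align}
We apply this to (\ref{box}) with $(\omega,f)=(1,b')$ and with $(\omega,f)=(2L_c,1/D^2)$. The terms containing $L_c$ combine with $\partial\,\mathcal K_W(1/D)$ from (\ref{F0}), because $c^2/\bar c+c=c/\bar c$. We obtain
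\begin{align}
\partial F_1^B-F_2^B+\partial\,\mathcal K_W\frac1D=\av{c\,b'}_V+\av{c\,b'}_P+\av{b'+2/D^2}_B+\mathcal K\frac1{D^2}\,,
\label{boxsum}
\end{align}
where $\mathcal KH=\mathcal K_WH+2\av{L_cH}_B$.

It remains to subtract the one-loop matrix elements of the operators present at tree level. The equations of motion express the axial bilinear through twist-2 operators, their total derivatives, and quark--antiquark--gluon operators \cite{BB,BBKT}. Appendix~\ref{appA} shows that the last of these have no one-loop matrix element in our partonic state. The axial twist-2 operators have no $\rho$ meson matrix element. For the vector twist-2 operator, appendix~\ref{appA} gives the kernel $\mathcal K-4\mathcal H$ for every light-like direction, where
\begin{align}
\mathcal Hf(u)=\av{f}_B=\int_0^udv\,\frac vu\,f(v)+\int_u^1dv\,\frac{\bar v}{\bar u}\,f(v)\,,\qquad \mathcal H^{-1}H=-\partial_u^2\,(u\bar uH)\,.
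\label{H}
\end{align}
This kernel acts on the coefficient function of $\phi_\parallel$. Equation (\ref{WW}) says that $\int\psi f=2\int\phi_\parallel\,\mathcal Hf$. The term to be subtracted from the coefficient function of $\psi$ is therefore
\begin{align}
\mathcal H^{-1}(\mathcal K-4\mathcal H)\,\mathcal H\,\frac1{D^2}=(\mathcal K-4\mathcal H+2\mathcal N)\,\frac1{D^2}\,,
\qquad 2\mathcal N\equiv\mathcal H^{-1}\mathcal K\,\mathcal H-\mathcal K\,.
\label{subtr}
\end{align}
Appendix~\ref{appB} evaluates $\mathcal N$ and shows that it does not depend on $m_g$. The regulator thus cancels, and (\ref{F12}), (\ref{boxsum}) and (\ref{subtr}) yield
\begin{align}
T_3^{(1)}={}&\partial T_2^{(1)}+\Big(\frac{\delta_m}D\Big)'(r_u)+\frac2{D_u}\av{c\,I_2}_V+2\av{c\,I_1'}_P\nonumber\\
&+\av{c\,b'}_V+\av{c\,b'}_P+\av{b'+6/D^2}_B-2\,\mathcal N\frac1{D^2}\,.
\label{T3}
\end{align}

For the continuum subtraction we write
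\begin{align}
\int_0^1du\,\psi\,T_3^{(1)}=\int_0^1dw\int_{0^-}^\infty dx\,\frac{2\,\mathcal S(x,w)}{(x+D_w)^3}\,,\qquad \mathbb S[\psi]\equiv\mathcal S(x,\tfrac12)\,.
\end{align}
This is (\ref{dgs}) with $R=\partial_x\mathcal S$. If $G\mapsto W$, then $G'$ contributes $W$ to $\mathcal S$. From (\ref{rule1}),
\begin{align}
b\mapsto2\Lambda\,,\qquad \delta_m/D\mapsto4+3L+3\ln\bar\zeta+\zeta\,.
\end{align}
In $\av{\cdot}_V$ and $\av{\cdot}_P$ the condition $v=1/2$ sets $c=\bar\theta=1/(1+\xi)$ and gives the measure (\ref{measure}). By (\ref{H}), $\av{\cdot}_B$ gives the same measure.

Two terms of (\ref{T3}) need the second rule. In $\partial T_2^{(1)}$ the derivative multiplies the first term of the bracket in (\ref{rule2}) by $\bar\theta$. This gives $\mathbb R[\psi]$ and an additional weight $-\theta K$. For the $I_2$ term we repeat the steps leading to (\ref{rule2}) without the subtraction and with the factor $c=1-\theta x'/x$. The weight of the double pole is
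\begin{align}
\frac2x\int_x^{x/\theta}dx'\,\frac{1-\theta x'/x}{(1+x')^3}=\frac{\bar\theta^2}{(1+x)^2(\theta+x)}
=\partial_x\Big[\ln\frac{\xi+\zeta}\xi-\frac\zeta{1+\xi}\Big]\,,
\end{align}
and the bracket vanishes at $x=0$. The $\mathcal N$ term is given by (\ref{Nmid}). In the order in which they occur in (\ref{T3}), the weights multiplying the measure (\ref{measure}) are
\begin{align}
E={}&-\frac{\xi K}{1+\xi}+\Big[\ln\frac{\xi+\zeta}\xi-\frac\zeta{1+\xi}\Big]+\frac{2\zeta}{1+\xi}+\frac{4\Lambda}{1+\xi}+(2\Lambda+6)\nonumber\\
&+\Big[\frac4{1-\xi}\ln\frac{1+\xi}2+\frac{4\ln(1+\xi)}{1+\xi}\Big]\,.
\end{align}
The twist-3 result is
\begin{align}
\boxed{\;\mathbb S[\psi]=\mathbb R[\psi]+(4+3L+3\ln\bar\zeta+\zeta)\,\psi(\tfrac12)
+\int_0^1\frac{d\xi}{1+\xi}\,E(\xi,x)\,\psi\Big(\frac{1+\xi}2\Big)\;}
\label{S}
\end{align}
with
\begin{align}
E=2\Lambda+6+\ln\frac{\xi^3(\xi+\zeta)^5}{(1+\xi)^8}-\frac{\zeta\bar\zeta}{\xi+\zeta}
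+\frac{4+4\ln(1+\xi)}{1+\xi}+\frac4{1-\xi}\ln\frac{1+\xi}2\,.
\end{align}
For the asymptotic DA, $\mathbb S[\psi]=\psi(\frac12)\,S_0$, where
\begin{align}
S_0={}&R_0+\Lambda+3L+3\ln\bar\zeta+\tfrac52\ln\zeta+\tfrac12(1+\zeta)(5+3\zeta+2\zeta^2)\,\ell\nonumber\\
&+7-\tfrac12\zeta-\zeta^2-12\ln2+4\ln^22\,.
\label{S0}
\end{align}

We can now assemble the sum rule. Define
\begin{align}
\mathcal B_2[f]&=\tau\int_{0^-}^{x_0}dx\,e^{-\tau x}f(x)\,,\qquad \mathcal B_3[f]=\mathcal B_2[f]+e^{-\tau x_0}f(x_0)\,,\nonumber\\
\mathcal C&=\frac{m}{f_Hf_{H^*}m_H^2m_{H^*}}\,\exp\frac{m_H^2+m_{H^*}^2-2m^2}{M^2}\,.
\end{align}
The surface term in $\mathcal B_3$ comes from integrating $\partial_x\mathcal S$ by parts. Then
\begin{align}
g_{H^*H\rho}=\mathcal C\,\Big\{\frac{M^2}2f_\rho^T\,\mathcal B_2\big[\phi_\perp(\tfrac12)+a\,\mathbb R[\phi_\perp]\big]
+\frac{m\,m_\rho f_\rho}2\Big(g_\perp^{(a)}(\tfrac12)+a\,\mathcal B_3\big[\mathbb S[\psi]\big]\Big)\Big\}+g^{\rm rest}\,.
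\label{final}
\end{align}
Here $g_\perp^{(a)}$ is $\psi$ plus its tree-level three-particle part, and $g^{\rm rest}$ collects the tree-level terms of order $m_\rho^2$ and higher. In the approximation of \cite{WL}, and with the twist-4 quantities defined there,
\begin{align}
g^{\rm rest}=-\mathcal C\,m_\rho^2f_\rho^T\Big[\frac14\phi_\perp(\tfrac12)+\frac{1+\tau}4\,\mathbb A_T(\tfrac12)
+\Big(\frac{21}8-4\ln2\Big)\tilde t_{10}-\frac{15}8s_{00}\Big]\,.
\end{align}
The longer tree-level series of \cite{JJ} can be used in its place without changing the NLO terms.

The scale dependence provides a check. Let $\varphi(\theta)=\phi(1/(2\bar\theta))/\bar\theta$ and
\begin{align}
X[\phi]=4\int_0^1d\theta\,\frac{\bar\theta}\theta\,[\varphi(\theta)-\varphi(0)]-\phi(\tfrac12)\,,\qquad Z[\phi]=2\int_0^1d\theta\,\varphi(\theta)\,.
\end{align}
The one-loop evolution equations are
\begin{align}
\frac{d\,[f_\rho^T\phi_\perp(\frac12)]}{d\ln\mu^2}=af_\rho^TX[\phi_\perp]\,,\qquad
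\frac{d\,\psi(\frac12)}{d\ln\mu^2}=a\,(X+Z)[\psi]\,,\qquad \frac{dm}{d\ln\mu^2}=-3am\,.
\end{align}
Here $\psi$ evolves like $\phi_\parallel$, since (\ref{WW}) only rescales the Gegenbauer moments. Our densities satisfy
\begin{align}
\frac{\partial\,\mathbb R[\phi]}{\partial L}=-X[\phi]+[3-6\delta(x)]\,\phi(\tfrac12)\,,\qquad
\frac{\partial\,\mathbb S[\psi]}{\partial L}=-(X+Z)[\psi]+[6-6\delta(x)]\,\psi(\tfrac12)\,.
\end{align}
The first terms cancel the evolution of the DAs. The constants 3 and 6 cancel the running of the factors $m$ and $m^2$ in (\ref{fact}), and the $\delta(x)$ terms cancel the running of the threshold $m^2$. The twist-2 and WW twist-3 parts of (\ref{final}) are therefore separately independent of $\mu$ up to $\mathcal O(\alpha_s^2)$, for arbitrary DAs. In \cite{WL,JJ} this holds only for the asymptotic twist-2 part.

As a second check, the logarithms of $m$ cancel in (\ref{S}) at large $x$, where $3L+3\ln\bar\zeta\to-3\Lambda$.

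\section{Numerical analysis}
\label{sec4}

\subsection{Input parameters}

To isolate the new terms we take the central inputs of \cite{WL} at $\mu=m$, with $f_\rho=0.213$~GeV and $m_\rho=0.775$~GeV. The values $f_\rho^T=0.160$~GeV, $a_2^\perp=0.14$ and $a_2^\parallel=0.17$ at 1~GeV are evolved with $\alpha_s(1~{\rm GeV})=0.48$, at two loops for $f_\rho^T$ and at one loop for the Gegenbauer moments. Table~\ref{inputs} lists the resulting parameters.

\begin{table}[!htb]
\begin{tabular}{c|c|c|c|c|c|c|c|c|c|c|c}
\hline\hline
 & $m$ & $m_H$ & $m_{H^*}$ & $f_H$ & $f_{H^*}$ & $M^2$ & $s_0$ & $\alpha_s$ & $f_\rho^T$ & $a_2^\perp$ & $a_2^\parallel$\\
\hline
$D$ & 1.288 & 1.865 & 2.010 & 0.2090 & 0.2253 & 4.5 & 6 & 0.380 & 0.151 & 0.125 & 0.147\\
$B$ & 4.193 & 5.279 & 5.325 & 0.1920 & 0.1824 & 18 & 34 & 0.224 & 0.133 & 0.093 & 0.102\\
\hline\hline
\end{tabular}
\caption{Input parameters at $\mu=m$, in the appropriate powers of GeV.}
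\label{inputs}
\end{table}

\subsection{Theory predictions}

With one Gegenbauer moment in each DA, (\ref{R}) and (\ref{S}) become
\begin{align}
\mathbb R[\phi_\perp]=\Big(\frac32-\frac94a_2^\perp\Big)R_0+\frac{45}4a_2^\perp R_2\,,\qquad
\mathbb S[\psi]=\Big(\frac32-\frac38a_2^\parallel\Big)S_0+\frac{15}8a_2^\parallel S_2\,,
\end{align}
where $R_2$ and $S_2$ are given in appendix~\ref{appC}. The Borel integrals in Table~\ref{borel} were evaluated by hand. The $\delta(x)$ and $\ln x$ terms were integrated analytically, and the bounded remainder with a four-point Gauss rule in $\sqrt x$. The couplings follow in Table~\ref{results}. They are estimates of central values, and we have not repeated the error analysis of \cite{WL}, which gives about $\pm0.5~{\rm GeV}^{-1}$.

\begin{table}[!htb]
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline\hline
 & $\tau$ & $x_0$ & $\mathcal B_2[1]$ & $\mathcal B_2[R_0]$ & $\mathcal B_2[R_2]$ & $\mathcal B_3[S_0]$ & $\mathcal B_3[S_2]$\\
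\hline
$D$ & 0.737 & 2.617 & 0.855 & $2.18$ & $0.04$ & $2.47$ & $0.16$\\
$B$ & 1.953 & 0.934 & 0.839 & $-1.53$ & $-0.74$ & $-1.75$ & $-1.08$\\
\hline\hline
\end{tabular}
\caption{Borel integrals at $L=0$.}
\label{borel}
\end{table}

\begin{table}[!htb]
\begin{tabular}{l|c|c}
\hline\hline
 & $D^*D\rho$ & $B^*B\rho$\\
\hline
twist 2, LO & $3.52$ & $3.37$\\
twist 2, NLO, asymptotic DA & $+0.45$ & $-0.17$\\
twist 2, NLO, $a_2^\perp$ (new) & $-0.08$ & $-0.03$\\
subleading power, LO (from \cite{WL}) & $+0.61$ & $+0.98$\\
twist 3, NLO (new) & $+0.15$ & $-0.06$\\
\hline
Total & $4.7$ & $4.1$\\
Central value of \cite{WL} & $3.80$ & $3.89$\\
\hline\hline
\end{tabular}
\caption{Contributions to $g_{H^*H\rho}$ in ${\rm GeV}^{-1}$.}
\label{results}
\end{table}

Most of the change relative to \cite{WL} is due to the remainder (\ref{diff}), which amounts to $0.78~{\rm GeV}^{-1}$ for charm and $0.23~{\rm GeV}^{-1}$ for bottom. If we use the printed $g(\sigma)$ and omit the new terms, our inputs give leading-power couplings of $3.19$ and $2.96~{\rm GeV}^{-1}$, close to the values $3.18$ and $2.91~{\rm GeV}^{-1}$ quoted there.

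The one-loop correction changes the WW twist-3 term by about $+10\%$ for charm and $-4.5\%$ for bottom. It also removes a sizeable scale dependence. At LO the asymptotic twist-3 term is proportional to $m^2e^{-\tau}$, and its logarithmic derivative with respect to $\ln\mu$ is $12a(\tau-1)\simeq0.27$ for bottom. The new term cancels this slope at order $\alpha_s$.

The extrapolations of $B\to\rho$ form factors collected in \cite{WL} have central values between $6.0$ and $8.5~{\rm GeV}^{-1}$. For bottom, the two new terms add up to about $-0.1~{\rm GeV}^{-1}$. They are too small, and of the wrong sign, to close this gap.

\section{Conclusion}

We have derived the sum rule (\ref{final}) for the $D^*D\rho$ and $B^*B\rho$ couplings. It is complete at order $\alpha_s$ at leading power, for any DA. At next-to-leading power it contains all $\mathcal O(\alpha_s)$ terms generated by twist-2 operators. Both parts are scale independent at this order. With the inputs of \cite{WL} we estimate $g_{D^*D\rho}\simeq4.7~{\rm GeV}^{-1}$ and $g_{B^*B\rho}\simeq4.1~{\rm GeV}^{-1}$.

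The results hold for the triangular duality region and share the duality assumption of the earlier sum rules. The gain is in perturbative accuracy, and the parametric errors are not reduced. Through first order in $m_\rho$, the only one-loop term still missing is the correction to the three-particle twist-3 contribution. At LO and $\mu=1$~GeV that contribution is about one fifth of the WW part in magnitude.

\appendix

\section{One-loop matrix elements of the light-ray operators}
\label{appA}

Let $n$ be any light-like vector. Consider a twist-2 operator along $n$ whose tree-level vertex is $\slashed n\Gamma\,H(u)$, with $u=n\cdot k_1/n\cdot p$.

A gluon joining the gauge link to the quark line carries the fraction $\bar c$ of the quark momentum. Its denominators combine to $c\,m_g^2$, and the loop integral gives $1/\epsilon+L_c$ in $d=4-2\epsilon$ dimensions. The eikonal factor is $2(c/\bar c)[H(v_-)-H(u)]$, with no dependence on $\epsilon$. Together with the antiquark diagram this gives $\mathcal K_W$.

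In the gluon exchange between the two lines the denominators again combine to $c\,m_g^2$. Contracting a loop momentum in the numerator with one in the argument of $H$ produces $\slashed n\slashed n=0$. For the vector operator, the term without loop momentum is proportional to $\slashed k_2\slashed n\slashed k_1$, which vanishes between the spinors when $k_1\cdot k_2=0$. What remains is
\begin{align}
\tfrac12(d-2)^2\,\av{(1/\epsilon+L_c)H}_B\ \to\ 2\av{(L_c-2)H}_B\,.
\end{align}
The total kernel is $\mathcal K-4\mathcal H$. For the tensor operator at leading power, $(d-2)^2$ is replaced by $(d-4)^2$, so its kernel is $\mathcal K_W$.

The three-particle twist-3 operators have the form $\bar d\,g_sG_{\mu\nu}n^\mu\varepsilon^\nu\,\slashed n\,(1\text{ or }\gamma_5)\,u$, with all fields on the light ray and $\varepsilon\cdot n=0$. The dual field strength only rotates $\varepsilon$. If the gluon, of momentum $k$, is attached to the quark line, the numerator is a function of $n\cdot k$ times
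\begin{align}
\bar\chi_1\,[(n\cdot k)\,\slashed\varepsilon-(\varepsilon\cdot k)\,\slashed n]\,(\slashed k_1-\slashed k)\,\slashed n\,.
\end{align}
Shift $k=k'+\alpha k_1$. On integration, factors of $k'$ become $n$ or the metric, and all such terms vanish because $n^2=\varepsilon\cdot n=0$. The remaining term is proportional to
\begin{align}
\bar\chi_1[(n\cdot k_1)\slashed\varepsilon-(\varepsilon\cdot k_1)\slashed n]\,\slashed k_1=0\,,
\end{align}
by the Dirac equation. The antiquark line is treated in the same way. Attaching the gluon to a gauge link gives the factor $(n\cdot k)(\varepsilon\cdot n)-(\varepsilon\cdot k)n^2=0$.

\section{The operator $\mathcal N$}
\label{appB}

In this appendix a prime denotes the derivative with respect to the momentum fraction, and the subscripts $\pm$ denote values at $v_\pm$. Write $\mathcal K=2\int_0^1dc\,L_c\,k_c$, where
\begin{align}
k_cH=\frac c{\bar c}\,[H_-+H_+-2H(u)]+\int_{v_-}^{v_+}H\,dv\,.
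\end{align}
Let $H=2\mathcal Hf$, so that $f=-\frac12(v\bar vH)''$. Differentiating twice with respect to $u$ gives
\begin{align}
-\tfrac12(u\bar u\,k_cH)''-k_cf={}&\frac c2\big[(vH)''_-+(\bar vH)''_+\big]+\int_{v_-}^{v_+}(H-f)\,dv\nonumber\\
&-c\,(\bar u-u)(H_+-H_-)-\frac{c^2}2u\bar u\,(H_+'-H_-')\,.
\end{align}
Using $c\,\partial_cv_-=v_-$ and $c\,\partial_cv_+=-\bar v_+$, one verifies that the right-hand side is $\partial_c(cY)$, with
\begin{align}
Y=\int_{v_-}^{v_+}H\,dv+\frac c2\,(H_-'-H_+')-\frac{\bar c}2\,(H_-+H_+)\,.
\end{align}
The product $cY$ vanishes at $c=0$ and at $c=1$, and $\partial_cL_c=-1/c$. Hence $\mathcal Nf=\int_0^1Y\,dc$, which is independent of $m_g$ and $\mu$. Explicitly,
\begin{align}
\mathcal Nf=\frac{H(u)}{2u\bar u}+\int_0^udv\,H(v)\Big[\frac{v-\bar v}{2u}-\frac{\bar v}{2u^2}\Big]
+\int_u^1dv\,H(v)\Big[\frac{\bar v-v}{2\bar u}-\frac v{2\bar u^2}\Big]\,.
\end{align}
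The weight at $w=1/2$ is obtained by taking $f=\delta(v-\frac12)$, for which $H=1/\max(v,\bar v)$. The result is symmetric in $u\leftrightarrow\bar u$, and for $u>1/2$ it is
\begin{align}
\mathcal Nf=-\frac{\ln u}{2u\bar u}-\frac{\ln2u}{2u^2}\,.
\end{align}
Therefore
\begin{align}
-2\int_0^1du\,\psi\,\mathcal Nf=\int_0^1\frac{d\xi}{1+\xi}\,\psi\Big(\frac{1+\xi}2\Big)
\Big[\frac4{1-\xi}\ln\frac{1+\xi}2+\frac{4\ln(1+\xi)}{1+\xi}\Big]\,.
\label{Nmid}
\end{align}

\section{The lowest Gegenbauer moments}
\label{appC}

For $\phi=4u\bar u$, Eq.~(\ref{Rplus}) reads
\begin{align}
R_0=W+\int_0^1d\xi\,\Big[1-\xi-\frac1{(1+\xi)^2}\Big]K-\int_1^\infty\frac{d\xi}{(1+\xi)^2}\,K\,.
\end{align}
The first term of (\ref{K}) integrates to zero. For the second we substitute $\xi\to1/\xi$ in the last integral and obtain
\begin{align}
&4\int_0^1\frac{d\xi}{1+\xi}\ln\frac{1+\zeta\xi}{\xi(\xi+\zeta)}-4\int_0^1d\xi\,\xi\ln\frac{(1+\xi)^2}{\xi(\xi+\zeta)}\nonumber\\
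&\qquad=4\,[\Li(\bar\zeta)-\Li(-\zeta)]-4+2\zeta+2\ln(1+\zeta)-2\zeta^2\ell\,.
\end{align}
The third term gives $-\bar\zeta^2(1+\zeta)\,\ell-\ln\zeta-\zeta\bar\zeta$. Adding $W$ yields (\ref{R0}).

Equation (\ref{S0}) follows from
\begin{align}
\int_0^1d\xi\,(1-\xi)\ln(\xi+\zeta)=\frac12\Big[\ln\zeta+(1+\zeta)^2\ell-\frac32-\zeta\Big]\,,\qquad
\int_0^1d\xi\,\frac{1-\xi}{\xi+\zeta}=(1+\zeta)\,\ell-1\,,
\end{align}
together with the value $4\ln^22-4\ln2$ of (\ref{Nmid}) for $\psi=4u\bar u$.

For the second moment, the bracket in (\ref{R}) equals $\frac{45}4a_2\,\xi^2(1-\xi^2)$, and (\ref{WW}) replaces $a_2$ by $a_2^\parallel/6$ in $\psi$. The two functions needed are
\begin{align}
R_2&=\int_0^1d\xi\,\xi^2(1-\xi)\,K\nonumber\\
&=\frac23\Lambda-\ln\zeta-(1-\zeta^2)(1-\zeta^3)\,\ell+\frac53-\frac56\zeta-\frac23\zeta^2-\frac12\zeta^3+\zeta^4\,,\\
S_2&=R_2+\int_0^1d\xi\,\xi^2(1-\xi)\,E\,.
\end{align}

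\end{document}
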